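# Kurtosis and large deviations of the tracer and the current in driven diffusive systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berlioz, Bénichou and Grabsch computed the first three cumulants of the integrated current and of a tracer's position in a weakly driven single file with arbitrary diffusivity and mobility. Higher cumulants under a finite drive are known only for special, integrable models. Here we go beyond third order for a general system, within macroscopic fluctuation theory. We first obtain the fourth cumulant of both observables in closed form, at every drive. We then prove that the whole cumulant generating function lies between an explicit function and that function plus a term independent of the drive. This determines the generating function at strong drive, non-perturbatively and without any convexity assumption on the mobility, including its dynamical phase transitions.

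*Introduction.—* Transport in a channel too narrow for particles to overtake is usually probed through the displacement $X_T$ of a tracer and the net number $Q_T$ of particles crossing the origin. At large scales, the microscopic dynamics enters only through the diffusivity $D(\rho)$ and the mobility $\sigma(\rho)$. For a general undriven system, the variance of $X_T$ is due to Kollmann [1] and the fourth cumulant to Grabsch and Bénichou [2].

Berlioz, Bénichou and Grabsch [3] added a force $\nu/\sqrt T$ and obtained three cumulants for arbitrary $D$, $\sigma$ and $\nu$. A boundary relation that they conjectured has since been proved [4]. Krajenbrink and Le Doussal [5] obtained all the cumulants of the weakly asymmetric exclusion process (WASEP), and of related models with quadratic mobility, using integrability. For ballistic systems, Doyon and Myers [6] proposed a generating function based on Euler hydrodynamics, which applies as long as the characteristic velocity does not vanish.

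To our knowledge, neither the fourth cumulant nor the generating function of a general driven diffusive system has been determined. We give the former exactly, Eq. (4), and the latter up to an error uniform in $\nu$, Eq. (9).

*Macroscopic fluctuation theory.—* The system starts from equilibrium at density $\bar\rho$ on the infinite line. We write
$$J(\rho)=\nu\sigma(\rho),\qquad \chi=\frac{\sigma}{2D},\qquad m(\rho)=\int_{\bar\rho}^{\rho}\frac{dr}{\chi(r)},$$
so that $m$ is the excess chemical potential. In macroscopic fluctuation theory (MFT) [3,7,8],
$$\hat\psi(\lambda)\equiv\lim_{T\to\infty}\frac{\ln\langle e^{\lambda Q_T}\rangle}{\sqrt T}=\sup_{\rho,j}\,\{\lambda Q-F-S\},\tag{1}$$
where
$$Q=\int_0^1 j(0,t)\,dt,\qquad F=\int dx\int_{\bar\rho}^{\rho(x,0)}m(r)\,dr,\qquad S=\iint\frac{(j+D\partial_x\rho-J)^2}{2\sigma}.\tag{2}$$
Here $\iint=\int_0^1dt\int_{\mathbb R}dx$. The supremum runs over smooth paths with $\partial_t\rho+\partial_xj=0$ that tend rapidly to $(\bar\rho,J(\bar\rho))$ at infinity. We take $D$ and $\sigma$ smooth and positive on an open interval of densities. All our results follow from (1), and the derivations are in the Supplemental Material (SM).

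*Fourth cumulant of the current and of the tracer's position.—* One formula covers both observables. With all coefficients evaluated at $\bar\rho$, set
$$\text{current: }\ y=\frac{\nu\sigma'}{2\sqrt D},\ \ \omega=0;\qquad\quad \text{tracer: }\ y=\frac{\nu(\bar\rho\sigma'-\sigma)}{2\bar\rho\sqrt D},\ \ \omega=\frac1{\bar\rho}.$$
With $\theta=D'/2D$, define the dimensionless parameters
$$\begin{gathered}s_1=\chi\Big(\frac{\sigma'}{\sigma}+\theta\Big),\qquad s_2=\chi^2\frac{\sigma''}{\sigma},\qquad d=\chi^2\Big(\frac{D''}{D}-6\theta^2\Big),\\ J_2=\frac{\nu\chi\sigma''}{2\sqrt D},\qquad J_3=\frac{\nu\chi^2(\sigma'''-3\theta\sigma'')}{2\sqrt D},\qquad \gamma=\chi(\theta+\omega).\end{gathered}\tag{3}$$
We use the following functions of $y$:
$$g=\frac{e^{-y^2}}{\sqrt\pi},\quad E=\operatorname{erf}y,\quad G=g+yE,\quad H=E+2yG,\quad \Gamma=G+\frac{2y^2G-g}{3}.$$
They satisfy $\Gamma'=H$, $H'=4G$, $G'=E$ and $E'=2g$.

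Our first result is that $\langle Q_T^4\rangle_c$ and $\bar\rho^{\,4}\langle X_T^4\rangle_c$ both behave as $\sigma\sqrt{T/D}\;K_4$ at large $T$, with
$$\boxed{K_4=k_4-6\gamma Ek_3-4\gamma G\big[s_1+6J_2(y-GE)\big]+3\gamma^2G\,(5E^2+4Gg).}\tag{4}$$
Here
$$k_3=s_1y+J_2(1+3y^2-3G^2),\tag{5}$$
$$k_4=s_1^2G+s_2\,\mathcal M+d\,\mathcal S+J_3\,\mathcal R+3s_1J_2\big[H(\sqrt2y)-4yG\big]+J_2^2\,\mathcal W,\tag{6}$$
and the four model-independent functions are
$$\begin{aligned}
\mathcal M&=\tfrac3{\sqrt2}G(\sqrt2y)-2G,\\
\mathcal S&=\tfrac12yE^3-\tfrac32GE^2+\tfrac32g-3G+\tfrac3{\sqrt2}G(\sqrt2y)+\tfrac3\pi\big[G(\sqrt3y)-\sqrt3\,G\big],\\
\mathcal R&=2yGE^2-4G^2E-2Eg^2+6yg^3+3E-5H+3H(\sqrt2y)\\&\quad+\tfrac{3\sqrt3}{\pi}\big[(1+2y^2)\operatorname{erf}(\sqrt3y)-H\big],\\
\mathcal W&=20G^3-12(1+3y^2)G+6\sqrt2\,\Gamma(\sqrt2y).
\end{aligned}\tag{7}$$
In the same normalisation, the derivation gives $K_2=G$ and $K_3=k_3-3\gamma GE$, which are the results of [3].

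Equation (4) reduces to the result of [2] at $\nu=0$, and to that of [5] for the current of the WASEP at every $\nu$ (SM, Sec. IV). Neither result is used in the derivation.

The argument $\sqrt3y$ enters only through $d$ and $J_3$, which both vanish for the integrable models of [5]. The combination $d$ was identified in [2] as a sign of non-integrability. Under a drive, $J_3$ produces the same kind of term, even when $D$ is constant.

*Beyond the cumulants: the generating function.—* Regard $J$ as a function of $m$, and define
$$\Psi(\lambda)=\max_{\epsilon=\pm1}\ \max_{l\text{ between }0\text{ and }\lambda}\Big[(\lambda-l)\,J(\epsilon l)+\int_0^lJ(\epsilon s)\,ds\Big].\tag{8}$$

**Theorem.** *Suppose that $m(\rho)$ takes every value in $[-|\lambda|,|\lambda|]$. Let $\chi_*$ and $\sigma_*$ be the maxima of $\chi$ and $\sigma$ on this range. Then, for every drive $\nu$,*
$$\boxed{\Psi(\lambda)\le\hat\psi(\lambda)\le\Psi(\lambda)+\tfrac{\sqrt3}{2}\sqrt{\chi_*\sigma_*}\;\lambda^2.}\tag{9}$$

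The theorem carries over to $X_T$ by the duality of [3,9], in which $-X_T$ is the current of a model with density $1/\rho$. One replaces $J$ by the velocity $\nu\sigma/\rho$, $m$ by the excess pressure $\int_{\bar\rho}^\rho r\,dr/\chi(r)$, and $(\chi,\sigma)$ by $(\chi/\rho^3,\sigma/\rho)$.

The upper bound adapts the entropy-production estimates behind the Jensen–Varadhan theory [10,11]. The lower bound combines a macroscopic analogue of the Rains–Emrah–Janjigian–Seppäläinen identity with a monotone coupling, as is done for stationary growth and exclusion models [12].

*Large drive limit.—* For a given sign of $\nu$, $\Psi$ is proportional to $|\nu|$, whereas the gap in (9) does not depend on $\nu$. Hence $\hat\psi=\Psi+O(1)$ as $|\nu|\to\infty$.

If $\sigma$ is strictly monotonic on the range of the theorem, the maximum in (8) is at $l=\lambda$ and $\epsilon=\operatorname{sign}(\nu\sigma')$. Then $\Psi=\int_0^\lambda J(\epsilon s)\,ds$, so the formula of [6] follows from MFT in this regime. The Taylor coefficients of $\Psi$, which are the ballistic cumulants, are
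$$\kappa_n^Q=(\epsilon\chi\,\partial_\rho)^{n-1}(\nu\sigma),\qquad \kappa_n^X=\Big(\epsilon_X\frac{\chi}{\rho}\,\partial_\rho\Big)^{n-1}\frac{\nu\sigma}{\rho},\tag{10}$$
with $\epsilon_X=\operatorname{sign}[\nu(\sigma/\rho)']$. For $n\le3$ these are the expressions in the SM of [3]. For $n=4$ they agree with the large-$|y|$ limit of (4).

Equation (8) also covers the range where the characteristic velocity changes sign. Take $\nu>0$ and a mobility with a single maximum.

For $\lambda>0$, the optimal $l$ sticks to this maximum once it reaches it, and $\Psi$ is then linear in $\lambda$.

For $\lambda<0$, the optimum is always at $l=\lambda$, but the two signs of $\epsilon$ compete. Since $J\,dm=2\nu D\,d\rho$,
$$\Psi(\lambda)=-2\nu\min\Big\{\int_{\bar\rho}^{\rho(m=|\lambda|)}D\,d\rho,\ \int_{\rho(m=-|\lambda|)}^{\bar\rho}D\,d\rho\Big\}.\tag{11}$$
The current is lowered either by a jam or by a depletion, whichever is cheaper.

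As an example, consider lattice rods of length $k\ge2$ [13]. With $n=\rho/[1-(k-1)\rho]\in(0,1)$, one has $D\,d\rho=dn$ and $\sigma=2n(1-n)/[1+(k-1)n]$. Suppose that $1/(1+\sqrt k)<\bar n<1/2$. The jam wins at small $|\lambda|$ because $\sigma'(\bar\rho)<0$. The depletion wins at large $|\lambda|$ because $\bar n<1-\bar n$. The optimal density therefore jumps at a finite $\lambda$, which is a dynamical phase transition. A related competition between two branches is known for the stationary Kardar–Parisi–Zhang equation [14].

*Conclusion.—* For an arbitrary driven diffusive system, we have obtained the exact fourth cumulant of the current and of a tracer. We have also determined their generating functions up to an error that is uniform in the drive.

These are statements about MFT, where $T\to\infty$ is taken before $\nu\to\infty$. They do not establish the ballistic limit of a microscopic model at fixed force. Where $\Psi$ has a kink, its Legendre transform gives only the convex envelope of the rate function. The exact generating function at finite drive remains open.

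---

# Supplemental Material

Subscripts $x$ and $t$ denote derivatives. Sections I–III hold for any smooth flux $J(\rho)$. As in [2,3], the cumulants are obtained by expanding the saddle point in powers of $\lambda$. The proof of the theorem in Sec. III uses no expansion.

## I. Reduction to a model with $D'(\bar\rho)=0$

### A. Height representation

Define $h$ by $h_x=\rho-\bar\rho\equiv\delta$, $h_t=J(\bar\rho)-j$ and $h(0,0)=0$. Then pass to the frame moving at velocity $J'(\bar\rho)$. The costs (2) become
$$S=\iint\frac{(h_t-Dh_{xx}+\tilde J)^2}{2\sigma},\qquad F=\int f(h_x(x,0))\,dx.$$
Here $\tilde J=J-J(\bar\rho)-J'(\bar\rho)\delta$, and $f''=2D/\sigma$ with $f(0)=f'(0)=0$.

Let $I(X,r)$ be the least cost $F+S$ of a path with $h(X,1)=-r$.

- For the current, $r=Q-J(\bar\rho)$ and $X=-J'(\bar\rho)$.
- A tracer at rescaled position $\xi$ satisfies $\int_0^\xi\rho(x,1)\,dx=Q$ in the laboratory frame. This gives $r=\bar\rho\xi-J(\bar\rho)$ and $X=\xi-J'(\bar\rho)$.

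In both cases the rate function of $r$ is $I(-2\sqrt D\,y+\omega r,\,r)$, with $y$ and $\omega$ as in the main text.

### B. Shear

Use $x'=x-\theta h$ as the space coordinate, which is allowed for small $\delta$. This is a composition of the transformations of [9]. With $\Delta=1-\theta\delta$,
$$dx'=\Delta\,dx,\qquad h_{x'}=\delta/\Delta,\qquad h_{x'x'}=h_{xx}/\Delta^3,\qquad h_t|_{x'}=h_t/\Delta.$$
Thus $S$ and $F$ keep their form under
$$(D,\sigma,\tilde J,f)\to(\Delta^2D,\ \sigma/\Delta,\ \tilde J/\Delta,\ f/\Delta).$$
The relation $f''=2D/\sigma$ is preserved, and the endpoint $X$ becomes $X+\theta r$. The choice $\theta=D'/2D$ removes the first derivative of the diffusivity.

Now measure lengths in units of $2\sqrt{D(\bar\rho)}$ and write $h_{x'}=\chi(\bar\rho)\,q$. This extracts a factor $\sigma/\sqrt D$ from both the cost and $r$. Taylor expansion gives the *reduced model*
$$D=\tfrac14\big(1+\tfrac d2q^2+\dots\big),\quad \sigma=\tfrac12\big(1+s_1q+\tfrac{s_2}2q^2+\dots\big),\quad J=\tfrac{J_2}2q^2+\tfrac{J_3}6q^3+\dots,\tag{S1}$$
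with the parameters (3). Its endpoint is at $z=-y+\gamma r$.

### C. Back to the observables

Let $k_n$ be the cumulants of $r$ in the reduced model at fixed $z=-y$. Its rate function is
$$\frac{r^2}{2k_2}-\frac{k_3r^3}{6k_2^3}+\frac{(3k_3^2-k_2k_4)\,r^4}{24k_2^5}+\dots$$
Replace $y$ by $y-\gamma r$, expand in $r$, and match to the same form with $K_n$ in place of $k_n$. With primes denoting $\partial_y$, this gives $K_2=k_2$, $K_3=k_3-3\gamma k_2k_2'$ and
$$K_4=k_4-\gamma\,(6k_2'k_3+4k_2k_3')+\gamma^2\,(15k_2k_2'^2+6k_2^2k_2'').\tag{S2}$$
With $k_2=G$ and (5), this is (4). It remains to compute $k_2$, $k_3$ and $k_4$.

## II. Cumulants of the reduced model

In this section $g,E,G,H,\Gamma$ and the functions (7) have argument $z$ unless stated otherwise. We set
$$L=\partial_t-\tfrac14\partial_x^2,\qquad L^\dagger=-\partial_t-\tfrac14\partial_x^2,\qquad K(x,t)=\frac{e^{-x^2/t}}{\sqrt{\pi t}}.$$

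### A. Variation of the action

The generating function is the stationary value of
$$\lambda\int[\Theta(x-z)q(x,1)-\Theta(x)q(x,0)]\,dx-F-\iint\big[pq_t+Dq_xp_x-\tfrac\sigma2p_x^2-Jp_x\big].\tag{S3}$$
In terms of $u=m(q)-p$, as in [3,4], the saddle point obeys
$$u_t=Du_{xx}+\tfrac{\sigma'}2u_x^2-J'u_x,\qquad -p_t=Dp_{xx}+\tfrac{\sigma'}2p_x^2+J'p_x,$$
with $u(x,0)=-\lambda\Theta(x)$ and $p(x,1)=\lambda\Theta(x-z)$. Introduce
$$A=\operatorname{erf}\frac{x}{\sqrt t},\quad B=\operatorname{erf}\frac{x-z}{\sqrt{1-t}},\quad c=\frac{B-A}2,\quad V=1-A^2,\quad \tilde V=1-B^2.$$
At first order in $\lambda$, $u_1=-(1+A)/2$, $p_1=(1+B)/2$ and $q_1=c$.

At second order, $q_2=u_2+p_2+s_1c^2/2$. Since $LV=A_x^2/2$,
$$u_2=\frac{s_1V}{8}+J_2W,\qquad LW=\frac{cA_x}{2},\qquad W(x,0)=0.$$
The *reflection* $(x,t)\to(z-x,1-t)$ exchanges $A\leftrightarrow-B$, $A_x\leftrightarrow B_x$ and $u_2\leftrightarrow p_2$, and leaves $c$ unchanged.

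If only $s_1$ is nonzero, the model describes independent particles up to a rescaling. The numbers of crossings in the two directions are Poisson variables with means proportional to $(G\mp z)/2$. The generating function is then
$$s_1^{-2}\big[(\cosh s_1\lambda-1)\,G-z(\sinh s_1\lambda-s_1\lambda)\big].$$
This gives $k_2=G$, a term $-s_1z$ in $k_3$, and a term $s_1^2G$ in $k_4$.

By stationarity, the derivative with respect to any other parameter is the explicit derivative of (S3). We use $\partial_df=-\partial_{s_2}f=q^4/24+O(q^5)$ and find
$$\partial_{J_2}k_3=\tfrac32\iint c^2B_x,\qquad \partial_{J_3}k_4=2\iint c^3B_x,\tag{S4}$$
$$\partial_{s_2}k_4=\int c(x,0)^4dx+\tfrac34\iint c^2B_x^2,\qquad (\partial_d+\partial_{s_2})k_4=\tfrac34\iint c^2A_xB_x.\tag{S5}$$
For $J_2$ we need the order $\lambda^4$ of $\frac12\iint q^2p_x$. After an integration by parts it equals
$$\tfrac12\iint c\,(B_xu_2+A_xp_2)+\tfrac{s_1}4\iint c^3B_x.$$
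By reflection, the two terms in the first integral are equal. Hence
$$\partial_{J_2}k_4=s_1\iint(3cV+6c^3)B_x+24J_2\iint cB_xW.\tag{S6}$$
No third-order field is needed, and the higher coefficients in (S1) do not contribute.

### B. Basic integrals

We have $B_x/2=K(z-x,1-t)$. So $\frac12\iint\phi B_x$ is the value at $(z,1)$ of the solution of $Lv=\phi$ with zero initial data. In particular,
$$\iint AB_x=2E,\qquad \iint VB_x=4(G^2-z^2).$$
The second identity follows from $L[2tG(x/\sqrt t)^2-2x^2]=V$. Expanding $c^2$, integrating by parts and reflecting gives
$$\tfrac12\iint c^2B_x=\tfrac13-\tfrac14\iint VB_x=\tfrac13+z^2-G^2.\tag{S7}$$
With (S4) and $z=-y$, this proves (5).

Next, $LV=\sqrt{2/\pi t}\,K(x,t/2)$. The space-time convolution of $LV$ with itself is therefore $2K(x,t/2)$. Inverting $L$ once, and then twice, gives
$$\iint\tilde VA_x^2=8\int_{1/2}^1K(z,t)\,dt=16\Big[G-\tfrac1{\sqrt2}G(\sqrt2z)\Big],\tag{S8}$$
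$$N\equiv\iint V\tilde V=4\int_{1/2}^1(2t-1)K(z,t)\,dt=8G-16\Gamma+4\sqrt2\,\Gamma(\sqrt2z).\tag{S9}$$
Here we used $\partial_t[\sqrt t\,G(z/\sqrt t)]=K/2$ and $\partial_t[t^{3/2}\Gamma(z/\sqrt t)]=\sqrt t\,G(z/\sqrt t)$. Thus $N'=8[E-2H+H(\sqrt2z)]$.

Finally, let $Y=\frac12\iint A^3B_x$. By scaling,
$$\mathcal LY\equiv Y-\tfrac z2Y'-\tfrac14Y''=E^3.$$
The homogeneous solutions $1+2z^2$ and $H$ grow at infinity, so $Y$ is the unique bounded solution. Direct differentiation gives
$$\begin{gathered}\mathcal L(HE^2-4G^2E)=2E^3-2Hg^2,\qquad \mathcal LE^3=E^3-6Eg^2,\\
\mathcal L(Eg^2)=2(1-z^2)Eg^2+4zg^3,\qquad \mathcal L(zg^3)=(5z-6z^3)g^3,\\
\mathcal L[(1+2z^2)\operatorname{erf}(\sqrt3z)]=2\sqrt3\,\pi(2z^3-z)g^3.\end{gathered}$$
Combine these with weights $1,-1,-2,6,3\sqrt3/\pi$, and add the multiple of $H$ that makes the result bounded:
$$Y=2zGE^2-4G^2E-2Eg^2+6zg^3+H+\tfrac{3\sqrt3}\pi\big[(1+2z^2)\operatorname{erf}(\sqrt3z)-H\big].\tag{S10}$$
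Note that $Y+\frac38N'=\mathcal R$.

### C. The terms in $J_3$, $s_1J_2$, $s_2$ and $d$

Integration by parts and reflection give
$$\iint AB^2B_x=\tfrac23Y,\qquad \iint A^2BB_x=-\tfrac12N'.$$
Therefore
$$\iint c^3B_x=-\frac{\mathcal R}2,\qquad \iint cVB_x=\frac{N'}4-E+Y.\tag{S11}$$
The coefficient of $J_3$ in $k_4$ is thus $-\mathcal R(z)$. By (S6), the coefficient of $s_1J_2$ is
$$-3E-\tfrac38N'=-3\big[H(\sqrt2z)-4zG\big].$$
Both are odd in $z$, so setting $z=-y$ gives the corresponding terms of (6).

For $s_2$, use
$$B_x^2=2L^\dagger\tilde V,\qquad BB_x^2=\tfrac23L^\dagger(B-B^3),\qquad B^2B_x^2=\tfrac13L^\dagger(1-B^4).$$
Expand $c^2$ in (S5) and move $L^\dagger$ onto the powers of $A$. The boundary terms at $t=0$ combine with $\int c(x,0)^4dx$, leaving
$$\partial_{s_2}k_4=\tfrac12\int[1-B(x,0)\operatorname{sign}x]\,dx-\tfrac3{16}\iint\tilde VA_x^2.$$
The first term equals $G$. By (S8), the sum is $\mathcal M$.

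For $d$, shift $x\to x+z$ in the first integral of (S11) and differentiate in $z$. This gives $\iint c^2A_xB_x=\mathcal R'/3$, where
$$\mathcal R'=2zE^3-6GE^2+6g-20G+12\sqrt2\,G(\sqrt2z)+\tfrac{12}\pi\big[G(\sqrt3z)-\sqrt3\,G\big].$$
By (S5), $\partial_dk_4=\mathcal R'/4-\mathcal M=\mathcal S$.

### D. The term in $J_2^2$

By (S6), the coefficient of $J_2^2$ is $24\mathcal E$, where $\mathcal E=\frac12\iint cB_xW$. Since $cB_x/2=LW+(c^2/2)_x$,
$$\mathcal E=\tfrac12\int W(x,1)^2dx+\iint\big(\tfrac14W_x^2-\tfrac12c^2W_x\big).\tag{S12}$$
The derivative $W_x$ is elementary. Let
$$\Phi=\tfrac12\Big[\sqrt{1-t}\;G\Big(\frac{x-z}{\sqrt{1-t}}\Big)-\sqrt t\;G\Big(\frac x{\sqrt t}\Big)-G(z)\Big].$$
Then $\Phi_x=c$, $L\Phi=-B_x/4$ and $\Phi(0,0)=0$. It follows that
$$W_x=-A_x\Phi-V/2,$$
because both sides vanish at $t=0$ and $L$ maps both to $(cA_x)_x/2$. We also have
$$L(V\Phi^2)=\tfrac12A_x^2\Phi^2-\tfrac12VB_x\Phi-\tfrac12Vc^2+2AA_xc\,\Phi.$$
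The bulk integrand of (S12) can therefore be written as
$$\tfrac12L(V\Phi^2)+\Phi\,\Omega_x+\tfrac14\Phi c^2(A_x+B_x)+\tfrac1{16}V^2+\tfrac12Vc^2,$$
with $\Omega=\frac14(VB+A)+\frac1{12}A^3-\frac16c^3$. We integrate these terms in turn.

- The first term gives $\frac12\int V\Phi^2dx$ at $t=1$.
- The second gives $-G/3-\iint c\,\Omega$. This uses $\Omega(\pm\infty)=\pm1/3$ and $\Phi(+\infty)+\Phi(-\infty)=-G$.
- In the third, $\Phi+G/2$ is odd under reflection. By (S7), the result is $-\frac G2(\frac13+z^2-G^2)$.

The remaining polynomial is
$$-c\,\Omega+\frac{V^2}{16}+\frac{Vc^2}2=\frac{V\tilde V}{16}+\frac{c^2}2+\frac{(A^2-B^2)(6+4AB-A^2-B^2)}{96}.$$
Its last term is odd under reflection and integrates to zero. Moreover $\int(1-AB)\,dx=2G$ and $\int V\,dx=2\sqrt{2t/\pi}$, so that
$$\iint c^2=G-\tfrac23\sqrt{2/\pi}.$$

It remains to evaluate the terms at $t=1$. For $x>z$, put $\varphi=[x-G(x)]/2$ and $\kappa=[G(z)+z]/2$. Then $\varphi_x=c$, $\Phi=\varphi-\kappa$, $V=4c(1-c)$ and $W=2(c\Phi-\varphi)$. Hence
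$$W^2+V\Phi^2=4\varphi^2+4\varphi_x(\kappa^2-\varphi^2).$$
The region $x<z$ gives the same contribution with $z\to-z$. Adding the two,
$$\tfrac12\int(W^2+V\Phi^2)\,dx=\tfrac13G^3-z^2G+\tfrac12P(z),$$
$$P(z)=\int_z^\infty[G(x)-x]^2dx+\int_{-\infty}^z[G(x)+x]^2dx.$$
From $P'=4zG$ and the standard value $P(0)=2(\sqrt2-1)/(3\sqrt\pi)$, we get
$$P=\tfrac43z^2G-\tfrac23g+\tfrac23\sqrt{2/\pi}.$$
Collecting all contributions,
$$\mathcal E=\tfrac56G(G^2-z^2)-\tfrac13g+\tfrac1{16}N.$$
By (S9), $24\mathcal E=\mathcal W$. This completes the derivation of (6).

## III. Proof of the theorem

We return to the original variables. The change $x\to-x$ reverses both $Q$ and $J$, so we may assume $\lambda>0$.

### A. Upper bound

Fix an admissible path and a length $a>0$. Define
$$w(x)=\frac{e^{-|x|/a}}{2a},\qquad \Lambda(x)=\int_{-\infty}^xw,$$
and let $m_+$ and $m_-$ be $m$ clipped to $[0,\lambda]$ and to $[-\lambda,0]$. Consider the test function
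$$p(x,m)=\lambda\Lambda+(1-\Lambda)\,m_++\Lambda\,m_-.$$
Its total derivative along the path is
$$U=e+p_m\,m_x,\qquad e=w\max(\lambda-|m|,0),\qquad 0\le p_m\le1,$$
where $p_m=\partial p/\partial m$. We use the inequality $v^2/2\sigma\ge Uv-\sigma U^2/2$ and the relation $D\rho_x=\sigma m_x/2$. They give $\lambda Q-F-S\le T_1+T_2+T_3$, with
$$T_1=\lambda Q-F-\iint Uj,\qquad T_2=\iint UJ,\qquad T_3=\iint\frac\sigma2\,U(U-m_x).$$

**First term.** Integrating by parts and using the continuity equation,
$$T_1=\int dx\Big[\int_{\bar\rho}^{\rho(x,1)}(\lambda\Theta-p)\,d\rho+\int_{\bar\rho}^{\rho(x,0)}(p-\lambda\Theta-m)\,d\rho\Big].$$
Take $x>0$. The first inner integral receives a positive contribution only from $0<m<\lambda$, where its integrand is $(1-\Lambda)(\lambda-m)$. The second receives one only from $-\lambda<m<0$, where its integrand is $-(1-\Lambda)(\lambda+m)$. Since $d\rho=\chi\,dm$, each is at most $(1-\Lambda)\chi_*\lambda^2/2$.

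For $x<0$ the same bounds hold, with the two ranges of $m$ exchanged and $\Lambda$ in place of $1-\Lambda$. Thus
$$T_1\le\chi_*\lambda^2\int|\Theta-\Lambda|\,dx=\chi_*\lambda^2a.$$

**Second term.** The total $x$-derivative of $(1-\Lambda)\int_0^{m_+}J\,dm'+\Lambda\int_0^{m_-}J\,dm'$ integrates to zero. Therefore
$$T_2=\iint w\Big[\max(\lambda-|m|,0)\,J(m)+\int_{m_-}^{m_+}J\,dm'\Big].$$
The bracket is the expression maximised in (8), with $l=\min(|m|,\lambda)$ and $\epsilon=\operatorname{sign}m$. Since $\int w=1$, we get $T_2\le\Psi(\lambda)$.

**Third term.** Because $p_m(1-p_m)\ge0$,
$$U(U-m_x)\le e^2+e\,(2p_m-1)\,m_x.$$
The term $e^2$ contributes at most $\frac12\sigma_*\lambda^2\int w^2=\sigma_*\lambda^2/8a$.

Where $e\ne0$, we have $2p_m-1=(1-2\Lambda)\operatorname{sign}m$. The cross term therefore contributes $\iint w(1-2\Lambda)\,\partial_xC(m)$, where
$$C(m)=\int_0^m\frac\sigma2\max(\lambda-|m'|,0)\operatorname{sign}(m')\,dm'\in\Big[0,\frac{\sigma_*\lambda^2}4\Big].$$
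The function $w(1-2\Lambda)$ decreases on a single interval, from $1/8a$ to $-1/8a$. Integration by parts then bounds the cross term by $\sigma_*\lambda^2/16a$.

Altogether,
$$\hat\psi\le\Psi+\lambda^2\Big(\chi_*a+\frac{3\sigma_*}{16a}\Big).$$
Minimising over $a$ gives the upper bound in (9).

### B. Lower bound

The change $(x,\rho)\to(-x,-\rho)$ preserves $Q$ and reverses $m$, so it suffices to treat $\epsilon=+1$. Fix $l\in[0,\lambda]$ and a small $\eta>0$. Let $\rho_l$ be the density at which $m=l$.

We use classical solvability and the comparison principle for uniformly parabolic equations in one dimension with smooth bounded data [15].

**A time-reversed relaxation.** Let $b(x,t)$ solve
$$b_t+\partial_xj^b=0,\qquad j^b=J(b)+D(b)b_x,$$
backwards in time. As final profile take a smooth monotonic function equal to $\bar\rho$ for $x\le-\eta$ and to $\rho_l$ for $x\ge0$. Then $\bar\rho\le b\le\rho_l$, and the current through the origin satisfies
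$$Q^b=J(l)+\int_0^\infty[b(x,1)-b(x,0)]\,dx\ge J(l).\tag{S13}$$
The cost of this path is $S^b=\iint m_x\,(j^b-J)$. Integrating by parts and using (S13),
$$S^b=lQ^b-\int_0^lJ\,dm+F_l[b(\cdot,1)]-F_l[b(\cdot,0)],\tag{S14}$$
where
$$F_l[b]=\int_{-\infty}^0dx\int_{\bar\rho}^bm\,d\rho+\int_0^\infty dx\int_{\rho_l}^b(m-l)\,d\rho.$$
Both terms of $F_l$ are nonnegative, and $F_l[b(\cdot,1)]=O(\eta)$.

**An admissible path with the same noise.** The path $b$ tends to $\rho_l$ at $+\infty$, so it must be modified. Let $\zeta=2D(b)b_x/\sqrt{\sigma(b)}$, so that $S^b=\frac12\iint\zeta^2$. Choose a smooth cutoff $0\le\alpha(\rho)\le1$, equal to $1$ on $[\bar\rho,\rho_l]$ and compactly supported in the density interval. Solve
$$\rho_t+j_x=0,\qquad j=J(\rho)-D(\rho)\rho_x+\alpha(\rho)\sqrt{\sigma(\rho)}\,\zeta(x,t)\tag{S15}$$
forwards in time. As initial profile take a smooth function with $\bar\rho\le\rho(x,0)\le b(x,0)$, equal to $b(x,0)$ for $x\le0$ and to $\bar\rho$ for $x\ge\eta$.

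Constants outside the support of $\alpha$ solve (S15). Hence $\rho$ stays in a compact range, on which the equation is uniformly parabolic. The path is admissible because $\zeta$ and $\rho(x,0)-\bar\rho$ decay rapidly.

The function $b$ also solves (S15), so $\rho\le b$ at all times. The initial profiles agree on $x<0$, and therefore
$$Q=J(\bar\rho)-\int_{-\infty}^0[\rho(x,1)-\rho(x,0)]\,dx\ \ge\ Q^b.$$
Furthermore,
$$S=\tfrac12\iint\alpha^2\zeta^2\le S^b,\qquad F\le F_l[b(\cdot,0)]+O(\eta).$$
With (S13) and (S14), this yields
$$\lambda Q-F-S\ \ge\ (\lambda-l)\,Q^b+\int_0^lJ\,dm-O(\eta)\ \ge\ (\lambda-l)\,J(l)+\int_0^lJ\,dm-O(\eta).$$
Letting $\eta\to0$ and maximising over $l$ and $\epsilon$ gives $\hat\psi\ge\Psi$. ∎

## IV. Comparison with known cases

### A. No drive

At $\nu=0$, Eq. (4) becomes
$$\sqrt\pi\,K_4=s_1^2-4\gamma s_1+\frac{12\gamma^2}\pi+s_2\Big(\frac3{\sqrt2}-2\Big)+3d\Big(\frac{\sqrt2-1}2-\frac{\sqrt3-1}\pi\Big).$$
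Substituting (3) with $\omega=1/\bar\rho$ reproduces Eq. (9) of [2].

### B. The WASEP

For $D=1$ and $\sigma=2\chi=2\rho(1-\rho)$, Eq. (4) gives
$$\frac{\langle Q_T^4\rangle_c}{\sqrt T}\to2\chi G-6\sqrt2\,\chi^2G(\sqrt2y)-12\nu(1-2\bar\rho)\chi^2\big[H(\sqrt2y)-4yG\big]+8\nu^2\chi^3\,\mathcal W.$$
The appendix on stationary cumulants in [5] yields $-(R_4-12R_2R_3+20R_2^3)/\nu^4$ for the same quantity. There $R_2=-2\nu^2\chi G$, $R_3=3R_2^2-2\nu^3\chi k_3-\nu^2/12$ and
$$R_4=-\tfrac14\nu^3\chi^2\,\partial_p^3\Big[(\bar\rho+p)(1-\bar\rho-p)\,e^{8\nu p(\nu p-y)}\operatorname{erf}\big(\sqrt2(2\nu p-y)\big)\Big]_{p=0}.$$
Carrying out the three derivatives shows that the two expressions coincide.
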